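\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[square]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\trunc}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Postnikov Convergence without Postnikov Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
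\maketitle

\paragraph*{Abstract:}
This paper concerns the passage between objects and their Postnikov towers in $\infty$-topoi, in derived categories and in Homotopy Type Theory (HoTT). We show (1) that every object can be the limit of its Postnikov tower without every Postnikov tower coming from an object, and (2) that this gap can be invisible to cohomology. For (1), we construct a countable Noetherian spectral space in which every open set has finite homotopy dimension. Postnikov towers of sheaves on this space converge, and yet there is a Postnikov tower of sheaves with non-empty stalks whose limit is empty. The tower is built from the equivalences $K(G,n)\simeq\Omega K(G,n+1)$. The same space gives a Grothendieck abelian category whose derived category is not left complete, although every complex is the homotopy limit of its truncations. For (2), we construct an $\infty$-topos in which Postnikov towers converge and the spectrum objects over every base are left complete, but which is not Postnikov complete. As a consequence of (1), the axiom that every type is the limit of its truncations does not prove in HoTT that Postnikov towers are effective.

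\section{Introduction}
\label{sec:intro}

A standard way of studying a space is to rebuild it from its truncations. Each stage of the resulting Postnikov tower is obtained from the previous one using an Eilenberg-MacLane space and a cohomology class, so questions about homotopy types become sequences of questions about cohomology. For spaces this works perfectly: every space is the limit of its tower, and every tower comes from a space. For sheaves of spaces, for complexes of sheaves and for types in HoTT, these are two separate assertions. The first is called \emph{Postnikov convergence}, and the two together are called \emph{Postnikov completeness}.

Neither property is automatic. Sheaves on the Hilbert cube fail Whitehead's theorem \citep[Section~6.5.4]{HTT}, and \citet{MV} showed that convergence can fail even when Whitehead's theorem holds. \citet{Neeman} found the same failure in derived categories of representations. In the other direction, an $\infty$-topos is Postnikov complete if it is generated by objects of homotopy dimension at most $d$, for one fixed $d$ \citep[Proposition~7.2.1.10]{HTT}. This covers spectral spaces of finite Krull dimension \citep{CM}. Completeness has also been derived from repleteness, by \citet{BS} for derived categories and by \citet{MR} for hypersheaves of spaces, and from Whitehead's theorem together with forms of countable choice by \citet{AB}.

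These counterexamples all fail convergence, and these criteria all give completeness. They leave a basic question:
\begin{center}
\emph{Does Postnikov convergence imply Postnikov completeness?}
\end{center}
To our knowledge, this has remained open both for $\infty$-topoi and for derived categories of abelian categories. In the latter setting, the two conditions even go by the same name: left completeness means the first in \citep{Neeman} and the second in \citep{BS}. We show that the answer is negative in both settings, already for sheaves on a countable topological space.

Our construction has a parallel in the treatment of cohomology by \citet[Sections~3.2--3.3]{LM}. Their development is organised around the equivalence $\sigma_n:K(G,n)\to\Omega K(G,n+1)$ of \citet{LF}, and their cup product is defined by recursion so that multiplying by a generating loop is $\sigma_n$. This lets one store an element $g:G$ in as high a degree as one likes, at the cost of one loop coordinate for each step. One such step is the pullback square on the right of Figure~\ref{fig:square}. We build a space in which each of these squares has points of its own, shown on the left. A truncated sheaf sees only finitely many squares, and so forgets $g$ near the generic point. The limit of the tower sees all of them and remembers $g$.

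\begin{figure}[h!]
\[
\begin{tikzcd}
\m^n \ar[r]\ar[d] & \m^n1 \ar[d]\\
\m^n0 \ar[r] & \m^{n+1}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
K(G,n) \ar[r]\ar[d] & \mathbf{1} \ar[d]\\
\mathbf{1} \ar[r] & K(G,n+1)
\end{tikzcd}
\]
\caption{Four points of the space and the stalks placed on them.}
\label{fig:square}
\end{figure}

The paper contains the following results.
\begin{itemize}
\item In Section~\ref{sec:space} we define a countable Noetherian spectral space $X$. We prove that all its open sets have finite homotopy dimension and that Postnikov towers of sheaves on $X$ converge (Theorem~\ref{thm:conv}).
\item In Section~\ref{sec:EM} we construct a Postnikov tower of sheaves on $X$ with non-empty stalks and empty limit (Theorem~\ref{thm:empty}). This answers the question. It also shows that the uniform bound $d$ in Lurie's criterion cannot be dropped.
\item In Section~\ref{sec:derived} we answer the question for derived categories, using sheaves of modules on $X$ over any non-zero ring (Theorem~\ref{thm:derived}).
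\item In Section~\ref{sec:invisible} we show that convergence does not imply completeness even if all categories of spectrum objects are assumed to be left complete (Theorem~\ref{thm:invisible}).
\item In Section~\ref{sec:hott} we deduce the corresponding unprovability result for HoTT (Corollary~\ref{cor:hott}).
\end{itemize}

Unlike in \citep{LM}, our arguments are external. They use classical mathematics and the language of \citep{HTT}, and they have not been formalised.

\section{Background on Postnikov towers and notations}
\label{sec:background}

We write $\cS$ for the $\infty$-category of spaces and $\Shv(X)$ for the $\infty$-topos of sheaves of spaces on a topological space $X$. Limits and colimits of spaces are always homotopy limits and colimits. We index connectivity as in the HoTT Book \citep{HoTT}: $\trunc{A}_n$ is the $n$-truncation of $A$, an object is \emph{$n$-connected} if this truncation is terminal, and a map is $n$-connected if its fibres are. In particular, a $(-1)$-connected space is a non-empty one.

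\begin{definition}[Postnikov towers]
A Postnikov tower in an $\infty$-topos $\cE$ is a sequence $\dots\to A_2\to A_1\to A_0$ in which $A_n$ is $n$-truncated and $A_{n+1}\to A_n$ is $n$-connected. It is effective if each projection $\lim_kA_k\to A_n$ is $n$-connected. We say that Postnikov towers converge in $\cE$ if $A\to\lim_n\trunc{A}_n$ is an equivalence for every object $A$.
\end{definition}

The $\infty$-topos $\cE$ is \emph{Postnikov complete} if $A\mapsto(\trunc{A}_n)_n$ is an equivalence from $\cE$ to the $\infty$-category of Postnikov towers \citep[Section~A.7.2]{SAG}. This functor has the limit as its right adjoint. The unit of the adjunction is invertible precisely when Postnikov towers converge, and the counit precisely when they are all effective. Completeness is therefore the conjunction of these two properties. Note that \citep{HTT} uses the word `convergent' for what we call complete.

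An $\infty$-topos has \emph{homotopy dimension} at most $d$ if every $(d-1)$-connected object has a global section. We will estimate this dimension using finite limits of the following shape. A \emph{punctured $r$-cube} is a diagram indexed by the non-empty subsets of $\{1,\dots,r\}$, ordered by inclusion.

\begin{lemma}\label{lem:conn}
\leavevmode
\begin{enumerate}
\item If a map of punctured $r$-cubes of spaces is $k$-connected at each vertex, then the induced map of limits is $(k-r+1)$-connected.
\item If $Z\to Z_n$ are compatible maps from a space to a tower of spaces, and their connectivity tends to infinity, then $Z\simeq\lim_nZ_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use that the pullback of a cospan of $j$-connected spaces is $(j-1)$-connected.

For (1), we pass to fibres and show that a punctured $r$-cube of $k$-connected spaces has a $(k-r+1)$-connected limit. This is clear for $r=1$. For $r>1$, the limit is the pullback of a cospan formed by the vertex $\{r\}$ and the limits of two punctured $(r-1)$-cubes, so we conclude by induction.

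For (2), each fibre of $Z\to\lim_nZ_n$ is the limit of a tower of spaces whose connectivity tends to infinity. Given $j$, we may discard finitely many terms and assume that all of them are $j$-connected. The limit of a tower is a pullback of products of its terms, so the fibre is $(j-1)$-connected. Since $j$ was arbitrary, the fibre is contractible.
\end{proof}

\section{A space of words}
\label{sec:space}

Let $I=\{0,1,\m\}$ be the poset with $0<\m$ and $1<\m$. We think of $0$ and $1$ as the endpoints of an interval and of $\m$ as its interior, so that $I^a$ is the poset of faces of an $a$-dimensional cube. Our space has one point for each face of each cube of positive dimension, together with a generic point.

\begin{definition}[Words]
Let $W$ be the set of finite words in the letters of $I$, including the empty word $\varepsilon$. We write $|w|$ for the length of $w$, and set $v\leq w$ if $|v|\leq|w|$ and $v_i\leq w_i$ for all $i\leq|v|$.
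\end{definition}

We write $\up v=\{w\mid v\leq w\}$ and $W_{\geq a}=\{w\mid |w|\geq a\}$. The words of length exactly $a$ form a copy of $I^a$. Any two words $v,w$ have a join $v\vee w$: we take joins letter by letter and keep the remaining letters of the longer word. Thus $\up v\cap\up w=\up(v\vee w)$.

\begin{definition}[The space $X$]
The points of $X$ are the non-empty words and one further point $\eta$. The closed sets are $X$ itself and the finite downward closed subsets of $W_{\geq1}$.
\end{definition}

A non-empty open set therefore consists of $\eta$ and a cofinite, upward closed set of non-empty words. For $a\geq1$, we set
\[
U_a:=W_{\geq a}\cup\{\eta\}.
\]
These sets are open, and every non-empty open set contains one of them. They form a neighbourhood basis at $\eta$, and the sets $\up w\cup U_a$ form a neighbourhood basis at the word $w$.

\begin{proposition}\label{prop:X}
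The space $X$ is countable, Noetherian and spectral. For each non-empty open set $U$, there are finitely many words $v^1,\dots,v^r$ such that $U=\up v^1\cup\dots\cup\up v^r\cup\{\eta\}$.
\end{proposition}
\begin{proof}
Proper closed subsets are finite, so $X$ is Noetherian. There are only finitely many words below a given word $w$, and the non-empty ones form the closure of $w$. A proper closed subset is the union of the closures of its maximal elements, so if it is irreducible, it is the closure of a unique word. The closure of $\eta$ is $X$. Hence $X$ is sober, and a sober Noetherian space is spectral.

For the last claim, choose $a$ with $U_a\subseteq U$ and list the words in $U$ of length at most $a$. Any longer word lies above its prefix of length $a$, which is on the list.
\end{proof}

We say that the words $v^1,\dots,v^r$ \emph{generate} $U$. By a theorem of \citet{Hochster}, every spectral space, and hence $X$, is the Zariski spectrum of a commutative ring.

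\subsection{Sections as finite limits of stalks}

The stalks of a sheaf $F$ on $X$ are
\[
F_w=\colim_aF(\up w\cup U_a)\qquad\text{and}\qquad F_\eta=\colim_aF(U_a).
\]
The first formula is functorial in $w\in W_{\geq1}$. No point of $X$ has a smallest neighbourhood. Nevertheless, the sections over any open set are determined by finitely many stalks.

\begin{proposition}\label{prop:sections}
Let $U$ be generated by $v^1,\dots,v^r$. For non-empty $J\subseteq\{1,\dots,r\}$, let $v^J$ be the join of the $v^j$ with $j\in J$. For every sheaf $F$ on $U$, the canonical map
\[
F(U)\to\lim_{J\neq\emptyset}F_{v^J}
\]
is an equivalence.
\end{proposition}
\begin{proof}
Let $a$ be large enough that $U_a\subseteq U$. The $r$ open sets $\up v^j\cup U_a$ cover $U$, and the intersection of those indexed by $J$ is $\up v^J\cup U_a$. The sheaf condition for this finite cover says that
\[
F(U)\simeq\lim_{J\neq\emptyset}F(\up v^J\cup U_a).
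\]
These equivalences are compatible as $a$ grows. We take the colimit over $a$ and use that filtered colimits of spaces commute with finite limits.
\end{proof}

\begin{corollary}\label{cor:stalks}
Equivalences, $n$-truncated objects and $n$-connected maps in $\Shv(X)$ are detected on stalks. If $U$ is generated by $r$ words and $F\to F'$ is a $k$-connected map of sheaves on $U$, then $F(U)\to F'(U)$ is $(k-r+1)$-connected.
\end{corollary}
\begin{proof}
Stalks detect equivalences by Propositions~\ref{prop:X} and~\ref{prop:sections}. They preserve colimits and finite limits, and hence truncations of objects and of maps \citep[Proposition~5.5.6.28]{HTT}. This gives the first claim. The second follows from Proposition~\ref{prop:sections} and Lemma~\ref{lem:conn}(1).
\end{proof}

\subsection{Convergence}

The loss of connectivity in Corollary~\ref{cor:stalks} depends on the open set. For convergence this does no harm, as we may treat one open set at a time.

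\begin{theorem}\label{thm:conv}
Every open subset of $X$ has finite homotopy dimension. Postnikov towers converge in $\Shv(X)$ and in all of its slices.
\end{theorem}
\begin{proof}
Let $U$ be generated by $r$ words. If $F$ is an $(r-2)$-connected sheaf on $U$, then $F(U)$ is non-empty by Corollary~\ref{cor:stalks}. Hence $U$ has homotopy dimension at most $r-1$.

Now let $A$ be a sheaf over a base $B$, and let $A_n$ be its $n$-truncation in the slice over $B$. The map $A\to A_n$ is $n$-connected, so $A(U)\to A_n(U)$ is $(n-r+1)$-connected. Lemma~\ref{lem:conn}(2) gives $A(U)\simeq\lim_nA_n(U)$. Limits of towers, in $\Shv(X)$ and in its slices, are computed on sections, so $A\simeq\lim_nA_n$.
\end{proof}

\section{Eilenberg-MacLane spaces indexed by words}
\label{sec:EM}

Let $G$ be a non-zero abelian group. We want to assemble the squares of Figure~\ref{fig:square} into a single diagram indexed by $W$. Appending the letter $\m$ should act as the cup product with the generating loop of $K(\bZ,1)$, and appending $0$ or $1$ as the product with one half of that loop. Since the cup product is modelled by the tensor product of chain complexes, this can be made strictly functorial.

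\subsection{The diagram}

All complexes are graded homologically. Let $B_\m$ be the complex of free abelian groups with one generator $u$ in degree $0$, two generators $e_0,e_1$ in degree $1$, and $de_0=de_1=u$. Let $B_0$ and $B_1$ be the subcomplexes spanned by $u,e_0$ and by $u,e_1$, respectively. Both are contractible, while $B_\m$ is chain homotopy equivalent to $\bZ[1]$. We regard $\bZ=\bZ u$ as a subcomplex of all three.

\begin{definition}\label{def:K}
For a word $w$ of length $a$, let
\[
C(w):=G\otimes B_{w_1}\otimes\dots\otimes B_{w_a}.
\]
For $v\leq w$, the map $C(v)\to C(w)$ is induced by the inclusions $B_{v_i}\subseteq B_{w_i}$ for $i\leq|v|$ and $\bZ\subseteq B_{w_i}$ for $|v|<i\leq|w|$. We define $\bK:W\to\cS$ by letting $\bK(w)$ be the space associated with $C(w)$ by the Dold-Kan correspondence.
\end{definition}

By construction, we have
\begin{equation}\label{eq:values}
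\bK(w)\simeq\begin{cases}K(G,a)&\text{if }w=\m^a\\ \mathbf{1}&\text{if $w$ contains a $0$ or a $1$.}\end{cases}
\end{equation}
In particular, $\bK(\varepsilon)=G$. For $w=\m^a$, the next lemma is the equivalence $K(G,a)\simeq\Omega K(G,a+1)$.

\begin{lemma}\label{lem:square}
For every word $w$, the map $\bK(w)\to\bK(w0)\times_{\bK(w\m)}\bK(w1)$ is an equivalence.
\end{lemma}
\begin{proof}
The sequence $0\to\bZ\to B_0\oplus B_1\to B_\m\to0$ is split exact in each degree, so it stays exact after tensoring with $C(w)$. Hence $C(w)$ is the homotopy pullback of $C(w0)\to C(w\m)\leftarrow C(w1)$. Passing from complexes to spaces preserves homotopy pullbacks.
\end{proof}

Iterating this lemma shows that $G$ can be recovered from any tail of the diagram.

\begin{proposition}\label{prop:tails}
For every $a\geq0$, the canonical map $G=\bK(\varepsilon)\to\lim_{W_{\geq a}}\bK$ is an equivalence.
\end{proposition}
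\begin{proof}
For $v\in I^a$ and $w\in W_{\geq a}$, we have $v\leq w$ if and only if $v$ lies below the prefix of $w$ of length $a$. The inclusion $I^a\subseteq W_{\geq a}$ is thus a left adjoint, so restriction along it does not change limits. Under this identification, the restriction map from $\lim_{W_{\geq a}}\bK$ to $\lim_{W_{\geq a+1}}\bK$ becomes
\[
\lim_{w\in I^a}\bK(w)\to\lim_{w\in I^a}\lim_{x\in I}\bK(wx).
\]
This is an equivalence by Lemma~\ref{lem:square}. The claim now follows by induction, starting from $I^0=\{\varepsilon\}$.
\end{proof}

\subsection{A tower with an empty limit}

Let $Z_n\subseteq X$ be the finite closed set of words $w$ with $1\leq|w|\leq n$. We define a presheaf $K_n$ on $X$ by
\[
K_n(U):=\lim_{w\in U\cap Z_n}\bK(w).
\]
This is a sheaf. Indeed, let $\chi_U:Z_n\to\cS$ be the functor with value $\mathbf{1}$ on $U\cap Z_n$ and $\emptyset$ elsewhere, so that $K_n(U)=\Map(\chi_U,\bK|_{Z_n})$. The assignment $U\mapsto\chi_U$ takes the \v{C}ech nerve of an open cover to a colimit diagram, as one checks at each word. The inclusions $Z_n\subseteq Z_{n+1}$ give maps $K_{n+1}\to K_n$.

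\begin{lemma}\label{lem:tower}
The stalk of $K_n$ at $w\in Z_n$ is $\bK(w)$, and all its other stalks are contractible. The sheaves $K_n$ form a Postnikov tower.
\end{lemma}
\begin{proof}
For $a>n$, the set $(\up w\cup U_a)\cap Z_n$ has $w$ as its least element if $w\in Z_n$, and is empty otherwise. The set $U_a\cap Z_n$ is empty too. This computes the stalks.

By \eqref{eq:values}, the stalks of $K_n$ are $n$-truncated. The map $K_{n+1}\to K_n$ is an equivalence on all stalks except the one at $\m^{n+1}$. There it is $K(G,n+1)\to\mathbf{1}$, which is $n$-connected. We conclude by Corollary~\ref{cor:stalks}.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $K_\infty:=\lim_nK_n$. For all $a\geq1$, we have $K_\infty(U_a)\simeq G$, compatibly with restriction. In particular, $(K_\infty)_\eta\simeq G$ and the tower $(K_n)_n$ is not effective.
\end{proposition}
\begin{proof}
The poset $W_{\geq a}$ is the increasing union of the posets $U_a\cap Z_n$. Hence
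\[
K_\infty(U_a)\simeq\lim_n\lim_{U_a\cap Z_n}\bK\simeq\lim_{W_{\geq a}}\bK\simeq G
\]
by Proposition~\ref{prop:tails}. Since $K_0$ is terminal and $G$ is not connected, the map $K_\infty\to K_0$ is not $0$-connected.
\end{proof}

Together with Theorem~\ref{thm:conv}, this answers our question. By taking paths between two sections of $K_\infty$, we obtain a stronger failure.

\begin{theorem}\label{thm:empty}
There is a Postnikov tower $(L_n)_n$ in $\Shv(X)$ such that all stalks of all $L_n$ are non-empty, while $\lim_nL_n$ is the empty sheaf. Consequently, for every non-empty open $U\subseteq X$, Postnikov towers converge in $\Shv(U)$ but $\Shv(U)$ is not Postnikov complete.
\end{theorem}
\begin{proof}
Choose $g\neq0$ in $G$. As $X=U_1$, the elements $g$ and $0$ define two global sections of $K_\infty$, and hence of each $K_n$. Let $L_n$ be the sheaf of paths between them in $K_{n+1}$, i.e.\ the pullback
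\[
\begin{tikzcd}
L_n\ar[r]\ar[d]&\mathbf{1}\ar[d,"0"]\\
\mathbf{1}\ar[r,"g"']&K_{n+1}.
\end{tikzcd}
\]
By Lemma~\ref{lem:tower}, the stalk of $L_n$ at $\m^a$, for $1\leq a\leq n+1$, is a path space of the connected space $K(G,a)$. It is therefore equivalent to $K(G,a-1)$. All other stalks are contractible. Thus $L_n$ is $n$-truncated and has non-empty stalks. The map $L_{n+1}\to L_n$ is an equivalence on all stalks except the one at $\m^{n+2}$, where it is $K(G,n+1)\to\mathbf{1}$. So $(L_n)_n$ is a Postnikov tower.

Limits commute with pullbacks, so $L_\infty:=\lim_nL_n$ is the sheaf of paths from $g$ to $0$ in $K_\infty$. By Proposition~\ref{prop:limit}, $L_\infty(U_a)$ is the space of paths from $g$ to $0$ in the discrete space $G$, which is empty. Every non-empty open set contains some $U_a$, so $L_\infty$ has no sections over any non-empty open set.

Finally, restriction to $U$ preserves limits and truncations, so the restricted tower is not effective. Convergence holds in $\Shv(U)$ by Theorem~\ref{thm:conv}, since this is a slice of $\Shv(X)$.
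\end{proof}

The example is small in several respects. For $G=\bZ/2\bZ$, each $L_n$ has stalks with finite homotopy groups and is trivial outside a finite set. Moreover, every proper closed subspace of $X$ is finite, so its sheaves do form a Postnikov complete $\infty$-topos.

\section{Derived categories}
\label{sec:derived}

Let $R$ be a non-zero ring, and let $D(X,R)$ be the unbounded derived category of the Grothendieck abelian category of sheaves of left $R$-modules on $X$. We write $\tau_{\leq n}F$ for the truncation of $F$ which keeps the homology in degrees at most $n$. The derived category is \emph{left complete} if, as a stable $\infty$-category, it is the limit of its subcategories of $n$-truncated objects along these functors \citep[Section~1.2.1]{HA}. In that case, every tower $(F_n)_n$ with $\tau_{\leq n}F_{n+1}\simeq F_n$ is the tower of truncations of a complex.

\begin{theorem}\label{thm:derived}
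The category of sheaves of $R$-modules on $X$ has a set of generators of finite projective dimension, and $F\simeq\holim_n\tau_{\leq n}F$ for every $F$ in $D(X,R)$. However, $D(X,R)$ is not left complete.
\end{theorem}
\begin{proof}
Let $F$ be a complex, and choose a K-injective resolution $F\to N$ with injective terms \citep{Spaltenstein}. Then $R\Gamma(U,F)=N(U)$. For a finite open cover, the augmented alternating \v{C}ech complex of an injective sheaf is exact and of finite length. Hence $U\mapsto N(U)$ satisfies descent for finite covers. Its stalks are $N_w\simeq F_w$. The proof of Proposition~\ref{prop:sections} therefore gives
\begin{equation}\label{eq:derived}
R\Gamma(U,F)\simeq\holim_{J\neq\emptyset}F_{v^J}
\end{equation}
when $U$ is generated by $v^1,\dots,v^r$. This limit lowers homological degrees by at most $r-1$.

For a sheaf $F$ in degree $0$, we get $H^k(U,F)=0$ for $k\geq r$. Thus the usual generators $R_U$, obtained from the constant sheaf on $U$ by extension by zero, have finite projective dimension. For a general complex, \eqref{eq:derived} shows that the fibre of $R\Gamma(U,F)\to R\Gamma(U,\tau_{\leq n}F)$ has homology only in degrees at least $n-r+2$. Hence $R\Gamma(U,F)\simeq\holim_nR\Gamma(U,\tau_{\leq n}F)$. The functors $R\Gamma(U,-)$ preserve homotopy limits and jointly detect equivalences, so $F\simeq\holim_n\tau_{\leq n}F$.

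For the last claim, take $G=R$ in Definition~\ref{def:K}. The restriction of $C$ to the finite poset $Z_n$ is a complex of sheaves of $R$-modules on $Z_n$. Let $F_n$ be its direct image on $X$. Direct image along a closed inclusion is exact, so $F_n$ has homology $R$ in degree $a$ at $\m^a$, for $1\leq a\leq n$, and no other homology on stalks. In particular, the restriction maps induce $\tau_{\leq n}F_{n+1}\simeq F_n$, and $H_0(F_n)=0$.

Derived sections on a finite poset are homotopy limits, so $R\Gamma(U,F_n)\simeq\holim_{U\cap Z_n}C$. Let $F_\infty:=\holim_nF_n$. The proofs of Lemma~\ref{lem:square} and Propositions~\ref{prop:tails} and~\ref{prop:limit} apply to $C$ as they stand. They give $R\Gamma(U_a,F_\infty)\simeq R$, concentrated in degree $0$ and compatibly in $a$. Hence $H_0(F_\infty)_\eta\cong R$.

Suppose that $(F_n)_n$ were the tower of truncations of a complex $F$. Then $H_0(F)=0$, while $F\simeq F_\infty$ by the first part of the proof. This contradicts $R\neq0$.
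\end{proof}

\section{A failure which cohomology does not detect}
\label{sec:invisible}

The obstruction in Section~\ref{sec:EM} is abelian. One might therefore hope that convergence implies completeness once it does so for all spectrum objects, i.e.\ for the coefficients of all twisted cohomology theories. We now show that this is false as well.

We use two standard facts which also appear in \citep{LM}. The first is that maps from a sufficiently connected type to a truncated type are trivial. The second is that loop spaces are homogeneous H-spaces. Together, they suggest looking for maps which neither truncated spaces nor loop spaces can see, and iterated Whitehead products have this property.

\begin{lemma}\label{lem:Y}
There is a tower of pointed spaces $\dots\to Y_2\to Y_1\to Y_0$ such that
\begin{enumerate}
\item $Y_n$ is $2^n$-connected,
\item each $\Sigma Y_{n+1}\to\Sigma Y_n$ is null-homotopic as a pointed map, and
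\item none of the composites $Y_n\to Y_0$ is null-homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_n$ be a countably infinite wedge of spheres of dimension $2^n+1$, with inclusions $\iota_0,\iota_1,\dots$. On the $i$th sphere, define $Y_{n+1}\to Y_n$ to be the Whitehead product $[\iota_{2i},\iota_{2i+1}]$. Then (1) is clear, and (2) holds because Whitehead products suspend to zero.

For (3), we use two classical facts \citep{Whitehead}. The Pontryagin ring $H_*(\Omega Y_0)$ is the free associative ring on classes $x_i$ of degree $1$ corresponding to the $\iota_i$. Moreover, the Hurewicz map of $\Omega Y_0$ takes Whitehead products to graded commutators, up to sign. The first sphere of $Y_n$ is thus sent to an iterated commutator of the distinct generators $x_0,\dots,x_{2^n-1}$. This commutator is non-zero, as the monomial $x_0x_1\cdots x_{2^n-1}$ occurs in it with coefficient $\pm1$.
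\end{proof}

\begin{definition}[Soluble maps]
An unpointed map $Y_0\to B$ is soluble if its restriction to some $Y_n$ is homotopic to a constant map. We write $T(B)\subseteq\Map(Y_0,B)$ for the union of the components of the soluble maps.
\end{definition}

Solubility is preserved by composition with maps $B\to B'$, so $T$ is a functor. It is less obvious that it respects pullbacks.

\begin{lemma}\label{lem:T}
The functor $T:\cS\to\cS$ is accessible and preserves finite limits.
\end{lemma}
\begin{proof}
Let $P_n$ be the mapping cone of $Y_n\to Y_0$. It suffices to show that
\[
\colim_n\Map(P_n,B)\to\Map(Y_0,B)
\]
is an equivalence onto $T(B)$, as $T$ is then a filtered colimit of corepresentable functors.

At stage $k$, the fibre over $f:Y_0\to B$ is the fibre over $f|_{Y_k}$ of the inclusion of constant maps $B\to\Map(Y_k,B)$. If $f$ is not soluble, all these fibres are empty. Otherwise, fix a homotopy from some $f|_{Y_n}$ to the constant map at a point $b$. For $k\geq n$, it identifies the fibre with
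\[
\Omega\Map_\star(Y_k,(B,b))\simeq\Map_\star(\Sigma Y_k,(B,b)),
\]
naturally in $k$. The transition maps are null-homotopic by Lemma~\ref{lem:Y}(2), so the colimit of the fibres is contractible.
\end{proof}

Let $\cP$ be the $\infty$-category of triples $(A,B,f)$, where $A$ and $B$ are spaces and $f:A\to\Map(Y_0,B)$. This is the $\infty$-category of $\cS$-valued functors on an $\infty$-category with two objects and a space $Y_0$ of arrows from the first to the second. Limits, colimits and truncations in $\cP$ are computed on $A$ and $B$ separately, so $\cP$ is Postnikov complete. Let $\cE\subseteq\cP$ be the full subcategory of those triples for which $f$ lands in $T(B)$.

For an object $U$ of $\cE$, we write $\Sp(\cE_{/U})$ for the stabilisation of the slice, with its standard t-structure \citep[Section~1.3.2]{SAG}.

\begin{theorem}\label{thm:invisible}
The $\infty$-category $\cE$ is an $\infty$-topos in which Postnikov towers converge, and $\Sp(\cE_{/U})$ is left complete for every object $U$. However, $\cE$ is not Postnikov complete.
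\end{theorem}
\begin{proof}
The subcategory $\cE$ is closed under small colimits in $\cP$, since each point of $\colim_iA_i$ comes, up to a path, from some $A_i$. By Lemma~\ref{lem:T}, it is closed under finite limits. It is also accessible, being the comma category of the identity functor and the accessible functor $T$. So $\cE$ is presentable and inherits Giraud's axioms from $\cP$. It is therefore an $\infty$-topos \citep[Theorem~6.1.0.6]{HTT}.

By Lemma~\ref{lem:Y}(1), every map from $Y_0$ to a truncated space is soluble. Hence $\cE$ contains all truncated objects of $\cP$, and the two $\infty$-topoi have the same truncation functors and the same Postnikov towers. An object of $\cE$ is the limit of its tower in $\cP$, and hence also in the full subcategory $\cE$. This proves convergence.

Consider the object $M=(\mathbf{1},Y_0,f)$ of $\cP$, where $f$ picks out the identity of $Y_0$. It does not lie in $\cE$, by Lemma~\ref{lem:Y}(3). Its Postnikov tower does lie in $\cE$. Any object of $\cE$ with this tower would be equivalent to $M$, by convergence in $\cP$. So $\cE$ is not Postnikov complete.

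Finally, let $U=(A',B',f')$ be an object of $\cE$, and let $(A,B,f)\to U$ be the loop object of a pointed object of $\cP_{/U}$. We claim that $(A,B,f)$ lies in $\cE$. For $a\in A$, the composite of $f(a):Y_0\to B$ with $B\to B'$ is soluble. Hence, for some $n$, the restriction of $f(a)$ to $Y_n$ factors up to homotopy through a fibre of $B\to B'$. This fibre is a loop space $\Omega B''$. By homogeneity, we may change its basepoint and assume that the map $Y_n\to\Omega B''$ is pointed. Its restriction to $Y_{n+1}$ is then adjoint to
\[
\Sigma Y_{n+1}\to\Sigma Y_n\to B'',
\]
which is null-homotopic by Lemma~\ref{lem:Y}(2). So $f(a)$ is soluble, which proves the claim.

Every term of a spectrum object is a loop object, so $\Sp(\cE_{/U})\to\Sp(\cP_{/U})$ is an equivalence. It respects the t-structures, since these are determined by the spectrum objects whose zeroth term is $0$-truncated. As $\cP_{/U}$ is a presheaf $\infty$-topos, $\Sp(\cP_{/U})$ consists of presheaves of spectra with the objectwise t-structure, and this is left complete.
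\end{proof}

\section{Postnikov towers in HoTT}
\label{sec:hott}

Both properties of Section~\ref{sec:background} can be stated in HoTT, using truncations and sequential limits. The \emph{convergence axiom} says that $A\to\lim_n\trunc{A}_n$ is an equivalence for every type $A$. It strengthens Whitehead's principle. The \emph{effectivity axiom} says that the projections out of the limit of any Postnikov tower $(A_n)_{n:\mathbb{N}}$ are $n$-connected. We assume enough inaccessible cardinals to interpret the universes.

\begin{corollary}\label{cor:hott}
HoTT with the convergence axiom is consistent with the existence of a Postnikov tower of merely inhabited types whose limit is empty. In particular, the convergence axiom does not imply the effectivity axiom.
\end{corollary}
\begin{proof}
By \citet{Shulman}, HoTT with univalent universes can be interpreted in $\Shv(X)$. The type $\mathbb{N}$ is interpreted by a countable coproduct of terminal objects. Families over $\mathbb{N}$ are thus sequences of objects, and internal sequential limits agree with external ones. Truncations of a family of types are interpreted by truncations in a slice. Applying Theorem~\ref{thm:conv} to the universal family over each universe shows that the convergence axiom holds.

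The tower $(L_n)_n$ of Theorem~\ref{thm:empty} defines an internal Postnikov tower of merely inhabited types with empty limit. A map from the empty type to a merely inhabited type is not $0$-connected, so the effectivity axiom fails.
\end{proof}

\section{More related and future work}

The diagram $\bK$ is related to the familiar examples of sheaves which violate Whitehead's theorem. Lurie's example on the Hilbert cube \citep[Section~6.5.4]{HTT} uses Borel-Moore homology, and so also pushes a class into ever higher degrees using new interval coordinates. An example on a space of cells of growing dimension appears in the appendix of \citep{DHI}. In those examples, the class survives in an $\infty$-connected sheaf, and convergence fails. In ours, the finite stages are points of the space, and everything at infinity is collapsed to $\eta$. This makes Proposition~\ref{prop:sections} true and moves the failure from convergence to effectivity.

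The tower of Lemma~\ref{lem:Y} also has classical relatives. \citet{Kahn} used a tower of increasingly connected spaces with essential composites to build a counterexample in \v{C}ech cohomology. Replacing each generator by a commutator of fresh generators is a standard source of acyclic groups, see e.g.\ \citep{BC}. The $\infty$-topos $\cE$ is an instance of Artin gluing.

For arbitrary t-structures, it is easy to separate the two conditions. One may take the $u$-power torsion modules over a differential graded polynomial ring $k[u]$ with $u$ in degree $2$, where the tower of truncations of $k[u]$ is not realised. We make no claim to this observation. That category is not the derived category of its heart, and the point of Theorem~\ref{thm:derived} is to obtain an example which is.

Postnikov completions are in current use, for instance in the shape theory of condensed anima \citep{Mair}, and completeness is usually checked by a local bound on homotopy dimension. Theorems~\ref{thm:conv} and~\ref{thm:empty} show exactly what remains of this criterion when the bound is allowed to vary over a basis: in our example convergence survives, but completeness does not.

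We leave two questions open. The point $\eta$ has infinite height, so $X$ is not the spectrum of a Noetherian ring, and we do not know whether the two conditions can differ for the Zariski or \'etale topos of a Noetherian scheme. We also do not know whether the phenomenon of Theorem~\ref{thm:invisible} can occur for sheaves on an ordinary site.

\end{document}
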